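\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ex}[1]{#1_{\textup{ex}}}
\newcommand{\id}{\textup{id}}
\newcommand{\tv}[1]{\ulcorner #1 \urcorner}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cl}{cl}

\title[Multiple choice and set compactness]{Multiple choice and set compactness in exact completions of homotopy categories}
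\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Kan fibration satisfies the weak axiom of multiple choice (WISC) in the exact completion of the homotopy category if and only if it is homotopy irrelevant. We also prove that univalence refutes WISC, hence the Presentation Axiom, in Aczel's model of constructive set theory. Neither that exact completion nor the category of setoids in intensional Martin-L\"of type theory is a predicative topos, although setoids are the motivating example for this notion. We then replace multiple choice with a strengthening of the Fullness Axiom, namely Aczel's set compactness. The resulting class of $\Pi W$-pretoposes contains both categories, all predicative toposes and all elementary toposes with a natural numbers object, and it is closed under internal sheaves and realisability.
\end{abstract}

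\maketitle

\section{Introduction}

The exact completion of Carboni and Vitale~\cite{CV} turns the homotopy category of spaces into something which resembles a category of sets. Gran and Vitale showed that the result is a pretopos~\cite{GV}, and Emmenegger derived its local cartesian closure from a form of Aczel's Fullness Axiom~\cite{Emm}. Applied to the types of Martin-L\"of type theory, the same construction produces the category of setoids~\cite{BM18,EP}. The question behind these results is how much of topos theory, and of constructive set theory, is available in such categories.

The accepted framework for this question is that of \emph{predicative toposes}, developed by Moerdijk and Palmgren~\cite{MP00,MP02} and by van den Berg~\cite{vdB}. A predicative topos is a $\Pi W$-pretopos, that is, a locally cartesian closed pretopos with W-types, which satisfies a weak axiom of multiple choice: the covers of any set admit a weakly initial set. We shall call this axiom WISC. Its role is to make formal topology work and to secure closure under sheaves and realisability. It has the known drawback of excluding some elementary toposes~\cite{vdB,Roberts}. Its justification is that it should hold in type theory, both for setoids~\cite[Theorem 6.2]{vdB} and in Aczel's model of the set theory CZF~\cite{BM14}.

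We show that this justification fails for intensional type theory, and that the obstruction is homotopical. A Kan fibration satisfies WISC in the exact completion of the homotopy category precisely when it is homotopy irrelevant, which amounts to saying that loops in the base act trivially on it (Theorem~\ref{thm:main}). In particular, the diagonal of a space satisfies WISC only if the space is homotopy equivalent to a set. So the exact completion is not a predicative topos, and no representable class of small maps with collection makes the equality of the circle small. The closest earlier result is Palmgren's theorem relating proof-irrelevant families of setoids to uniqueness of identity proofs~\cite{Palmgren}. The role of homotopy-irrelevant fibrations was singled out for further study in~\cite{Emm}.

The type-theoretic counterpart is constructive. The univalence axiom proves the negation of WISC, and so of the Presentation Axiom, in Aczel's model (Theorem~\ref{thm:aczel}). By the same argument, the setoids of plain intensional type theory do not form a predicative topos (Theorem~\ref{thm:setoids}). Thus Theorem 6.2 of~\cite{vdB}, which is derived there from Lemma 12.3 of~\cite{MP02}, needs an additional hypothesis such as uniqueness of identity proofs. There is no conflict with Aczel's validation of the Presentation Axiom~\cite{Aczel82}, which uses extensional identity types. These results concern propositions as types. They should be distinguished from the corresponding question for h-sets~\cite{RS}, which satisfy the full axiom of choice in the simplicial model.

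It is therefore necessary to look for another notion of predicative topos. Van den Berg lists seven requirements for it~\cite[Section 1]{vdB}. One of them, that the sets of CZF be an example, is observed there to be incompatible with the needs of formal topology. We meet the other six by taking as an axiom the conclusion of Aczel's Set Compactness Theorem~\cite{AR}. This is to inductive definitions what Fullness is to total relations, and it yields W-types in the same way as Fullness yields exponentials. It holds for setoids, for the exact completion of the homotopy category of Kan complexes, for all predicative toposes and for all elementary toposes. Moreover, it is preserved by sheaves and by realisability without any form of choice (Corollary~\ref{cor:wrap}). Van den Berg and Moerdijk had proved such stability for the stronger combination of WISC and W-types, from which they deduced set compactness~\cite{BM14}.

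Section~\ref{sec:wisc} extracts from WISC a property of weak pullbacks. Section~\ref{sec:ho} tests this property against a variant of the Kan--Thurston construction, and Section~\ref{sec:tt} reduces it, under univalence, to Russell's paradox. Section~\ref{sec:sc} introduces set-compact pretoposes and gives the examples. Their closure properties are proved in Section~\ref{sec:closure}.

\section{Weakly initial covers}
\label{sec:wisc}

In this section $\CC$ is a category with weak finite limits and $\Gamma\colon\CC\to\ex{\CC}$ is its exact completion. Regular epis are called \emph{covers}. We need the following facts from~\cite{CV}. The functor $\Gamma$ is full and faithful, each $\Gamma X$ is projective, and every object is covered by some $\Gamma X$. A finite cone in $\CC$ is a weak limit if and only if it induces a cover of the corresponding limit in $\ex{\CC}$, and $\Gamma$ preserves those finite limits which exist. As in~\cite{Emm}, an arrow out of a weak pullback is \emph{determined by projections} if it coequalises each pair of arrows that both projections coequalise.

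The next definition is the diagrammatic form of the axiom called AMC in~\cite{vdB,BM14}, stated for one arrow at a time.

\begin{defin}\label{def:wisc}
An arrow $f\colon B\to A$ in an exact category \emph{satisfies WISC} if there is a commutative square
\[
\xymatrix{D\ar[r]\ar[d]&B\ar[d]^f\\ C\ar[r]&A}
\]
such that $D\to C\times_AB$ is a cover and the following holds. For every $T\to A$ and every cover $E\to T\times_AB$, there are a cover $T'\to T$, an arrow $T'\to C$ over $A$, and an arrow $T'\times_CD\to E$ over $T\times_AB$. If the horizontal arrows can be taken to be identities, $f$ is a \emph{choice map}.

A \emph{predicative topos} is a $\Pi W$-pretopos in which every arrow satisfies WISC.
\end{defin}

\begin{rem}\label{rem:wisc}
Arrows satisfying WISC are stable under pullback. In a locally cartesian closed pretopos, an arrow satisfies WISC as soon as it is covered by a choice map~\cite[Proposition 3.7]{vdB}, or belongs to a representable class of small maps with the collection axiom~\cite[proof of Theorem 4.3]{vdB}. A failure of WISC excludes both possibilities.
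\end{rem}

If $\CC$ has pullbacks, each $\Gamma f$ is a choice map. In general, weak pullbacks of $f$ provide non-trivial covers of pullbacks of $\Gamma f$, and these are the only covers to which we shall apply WISC.

\begin{lem}\label{lem:test}
Let $f\colon Y\to X$ be an arrow in $\CC$ such that $\Gamma f$ satisfies WISC. Then there is $k\colon K\to X$ with the following property. Let $z\colon Z\to X$ be any arrow, and let
\[
\xymatrix{U\ar[r]^{u_2}\ar[d]_{u_1}&Y\ar[d]^f\\ K\ar[r]_k&X}
\qquad\qquad
\xymatrix{V\ar[r]^{v_2}\ar[d]_{v_1}&Y\ar[d]^f\\ Z\ar[r]_z&X}
\]
be weak pullbacks. Then there is $c\colon Z\to K$ such that $kc=z$ and:
\begin{enumerate}
\item for every $b\colon V\to U$ with $u_1b=cv_1$ and $u_2b=v_2$, there is $g\colon V\to V$ with $v_1g=v_1$ and $v_2g=v_2$ which coequalises each pair of arrows that both $v_1$ and $b$ coequalise;
\item if $c=sz$ for a section $s$ of $k$, there is $g\colon V\to V$ with $v_1g=v_1$ and $v_2g=v_2$ which is determined by projections.
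\end{enumerate}
\end{lem}

\begin{proof}
We omit $\Gamma$ and compute pullbacks in $\ex{\CC}$. Take a square for $f$ as in Definition~\ref{def:wisc} and a cover $e\colon K\to C$ with $K$ in $\CC$, and let $k$ be the composite $K\to C\to X$. As $U$ is projective, $\langle eu_1,u_2\rangle\colon U\to C\times_XY$ lifts to $d\colon U\to D$.

Apply WISC to the cover $V\to Z\times_XY$. Since covers of $Z$ split, we obtain $t\colon Z\to C$ over $X$ and $h\colon Z\times_CD\to V$ over $Z\times_XY$. Let $c$ be a lift of $t$ along $e$. Given $b$ as in (1), we have $eu_1b=tv_1$, so we may define $g=h\langle v_1,db\rangle$. Then $v_1g=v_1$ and $v_2g=u_2b=v_2$, and the last assertion of (1) is clear from the definition of $g$.

For (2), choose $b'\colon Y\to U$ with $u_1b'=sf$ and $u_2b'=\id_Y$, and apply (1) to $b=b'v_2$.
\end{proof}

\section{Multiple choice in homotopy categories}
\label{sec:ho}

Let $\HH$ be the category of Kan complexes and homotopy classes of maps, which is the homotopy category of Quillen's model structure on spaces. Pullbacks along Kan fibrations are weak pullbacks in $\HH$, and $\ex{\HH}$ is a locally cartesian closed pretopos~\cite{GV,BM18,Emm}. We write $\simeq$ for homotopy, $\simeq_X$ for fibrewise homotopy over $X$, and $\Map_X$ for the space of maps over $X$. A map into the total space of a fibration which lies over the base up to homotopy can be deformed so that it lies over it strictly. We use this without further comment.

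\begin{defin}
A fibration $f\colon Y\to X$ between Kan complexes is \emph{homotopy irrelevant} if, for all maps $u,v\colon T\to Y$ of Kan complexes with $fu=fv$, the relation $u\simeq v$ implies $u\simeq_Xv$.
\end{defin}

To deduce this property from Lemma~\ref{lem:test}, we need a map $z\colon Z\to X$ whose fibres are invisible to $K$, and such that $Z$ is rigid enough to force homotopies to be fibrewise. The first requirement is made precise as follows.

\begin{defin}
Let $\kappa$ be an infinite cardinal. A Kan complex is \emph{$\kappa$-bounded} if all its fundamental groups have cardinality at most $\kappa$. A homotopy type $F$ is \emph{$\kappa$-acyclic} if the inclusion of constant maps $K\to\Map(F,K)$ is a weak equivalence for every $\kappa$-bounded $K$.
\end{defin}

\begin{lem}\label{lem:groups}
Every group embeds into a non-trivial group $S$ with trivial centre such that $BS$ is $\kappa$-acyclic.
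\end{lem}

\begin{proof}
Every group embeds into an algebraically closed group, and these are simple and acyclic~\cite{BDH}. Enlarging the given group first, we may embed it into a simple acyclic group $S$ with $|S|>\kappa$.

Let $K$ be $\kappa$-bounded and pointed. Every homomorphism $S\to\pi_1(\Omega^nK)$ is trivial: for $n=0$ by simplicity and cardinality, and for $n>0$ because $S$ is perfect. A pointed map $BS\to\Omega^nK$ therefore lifts to the universal cover. It is then null by obstruction theory, since $BS$ has no reduced cohomology with constant coefficients. So the fibres of the evaluation $\Map(BS,K)\to K$ are contractible.
\end{proof}

\begin{lem}\label{lem:descent}
Let $p\colon W\to T$ be a fibration with $\kappa$-acyclic fibres and $E\to X$ a fibration with $\kappa$-bounded fibres. For every $T\to X$, composition with $p$ is a weak equivalence $\Map_X(T,E)\to\Map_X(W,E)$.
\end{lem}

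\begin{proof}
Pulling $E$ back, we may assume $X=T$. The functor $p^*$ preserves monos and weak equivalences, so its right adjoint $p_*$ preserves fibrations. On the fibres over a vertex $t$, the unit $E\to p_*p^*E$ is the weak equivalence $E_t\to\Map(W_t,E_t)$. The unit is thus a fibrewise homotopy equivalence, and we conclude by taking spaces of sections.
\end{proof}

The next result refines the theorem of Kan and Thurston~\cite{KT}. The inductive construction follows the idea of Maunder's proof~\cite{Maunder}.

\begin{prop}\label{prop:resolution}
For every Kan complex $X$ and infinite cardinal $\kappa$ there is a fibration $z\colon Z\to X$ such that
\begin{enumerate}
\item the components of $Z$ are aspherical,
\item the fibres of $z$ are $\kappa$-acyclic, and
\item at every base point, the kernel of $\pi_1Z\to\pi_1X$ has trivial centraliser in $\pi_1Z$.
\end{enumerate}
\end{prop}

\begin{proof}
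We may assume $X$ connected. Choose a simplicial complex $\Sigma$ with the homotopy type of $X$. Attaching an edge if necessary, we may assume that some vertex $v_0$ lies on exactly one edge.

We define a connected CW-complex $Z(\sigma)$ for each simplex $\sigma$ by induction on dimension. For a subcomplex $L$ whose simplices have been dealt with, $Z(L)$ denotes the colimit of the $Z(\tau)$ with $\tau\in L$. For a vertex put $Z(v)=BS$, with $S$ as in Lemma~\ref{lem:groups}. For an edge, join the complexes of its two vertices by an interval. If $\dim\sigma\geq2$, then $Z(\partial\sigma)$ is connected. Embed its fundamental group into a group $S_\sigma$ as in Lemma~\ref{lem:groups}, and let $Z(\sigma)$ be the mapping cylinder of a cellular map $Z(\partial\sigma)\to BS_\sigma$ inducing the embedding. In each case $Z(\sigma)$ is aspherical and $\kappa$-acyclic, and $Z(\partial\sigma)$ is a subcomplex whose inclusion is injective on all fundamental groups.

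We claim that, for finite subcomplexes $L'\subseteq L$, the components of $Z(L)$ are aspherical and $Z(L')\to Z(L)$ is injective on all fundamental groups. We argue by induction on the size of $L$, and it suffices to treat $L'\neq L$. Remove from $L$ a maximal simplex $\sigma$ not in $L'$, obtaining $L^-$. Then
\[
Z(L)=Z(L^-)\cup_{Z(\partial\sigma)}Z(\sigma).
\]
By construction and the induction hypothesis, the three spaces on the right have aspherical components and both inclusions are injective on fundamental groups. By Whitehead's theorem on graphs of aspherical spaces~\cite[Theorem 1B.11]{Hatcher}, the union has aspherical components and the fundamental groups of $Z(L^-)$ inject into those of $Z(L)$. As $L'\subseteq L^-$, the claim follows. By compactness of spheres, $Z(\Sigma)$ is aspherical.

The inclusions $Z(\partial\sigma)\to Z(\sigma)$ are cofibrations, so $Z(\Sigma)$ is the homotopy colimit of the $Z(\sigma)$ over the poset of simplices. The homotopy colimit of the one-point diagram on that poset is $X$. Let $z\colon Z\to X$ be a fibration representing the induced map. Then (1) holds.

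Taking homotopy fibres over a point of $X$ commutes with homotopy colimits of spaces over $X$~\cite{Puppe}. Hence the map from a fibre of $z$ to the point is a homotopy colimit of projections $Z(\sigma)\times\Omega_\sigma\to\Omega_\sigma$, where $\Omega_\sigma$ is the homotopy fibre of the point indexed by $\sigma$. For $\kappa$-bounded $K$, the functor $\Map(-,K)$ sends each of these projections to a weak equivalence. This proves (2).

Finally, $\pi_1Z$ is a free product $S*H$, where $S=\pi_1Z(v_0)$ lies in the kernel of $\pi_1Z\to\pi_1X$. An element of $S*H$ which commutes with a non-trivial element of $S$ belongs to $S$. Since $S$ has trivial centre, (3) follows.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $f\colon Y\to X$ be a fibration of Kan complexes such that $Y$ and the fibres of $f$ are $\kappa$-bounded. Let $z$ be as in Proposition~\ref{prop:resolution} and let $V=Z\times_XY$, with projections $v_1,v_2$. Suppose that in $\HH$ there is an arrow $g\colon V\to V$ which is determined by projections and satisfies $v_1g=v_1$ and $v_2g=v_2$. Then $f$ is homotopy irrelevant.
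\end{lem}

\begin{proof}
Represent $g$ by a map over $Z$, so that $v_2g$ is a map over $X$. The fibres of $v_2$ are $\kappa$-acyclic, so Lemma~\ref{lem:descent} gives $g_0\colon Y\to Y$ over $X$ with $v_2g\simeq_Xg_0v_2$. We may thus assume $g=Z\times_Xg_0$. From $g_0v_2\simeq v_2$ and Lemma~\ref{lem:descent}, now applied over the point, we get $g_0\simeq\id_Y$. So $g_0$ is a weak equivalence between fibrations over $X$, hence a fibrewise homotopy equivalence.

Let $u,v\colon T\to Y$ be homotopic with $fu=fv$. Put $W=Z\times_XT$, with projections $w\colon W\to Z$ and $p\colon W\to T$. The induced maps $\bar u,\bar v\colon W\to V$ are coequalised in $\HH$ by $v_1$ and by $v_2$. Therefore $g\bar u\simeq g\bar v$.

Since $Z$ is equivalent to the nerve of its fundamental groupoid, $\pi_1(\Map(W,Z),w)$ is the group of natural automorphisms of the functor induced by $w$ on fundamental groupoids. This is the product, over the components of $W$, of the centralisers of the images of $\pi_1W\to\pi_1Z$. Each such image contains the image of the fundamental group of a fibre of $z$, that is, the kernel of $\pi_1Z\to\pi_1X$. So $\pi_1(\Map(W,Z),w)$ is trivial.

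The exact sequence of the fibration $\Map(W,V)\to\Map(W,Z)$ now shows that $g\bar u\simeq_Zg\bar v$. Composing with $v_2$ gives $g_0up\simeq_Xg_0vp$. Hence $g_0u\simeq_Xg_0v$ by Lemma~\ref{lem:descent}, and so $u\simeq_Xv$.
\end{proof}

\begin{theor}\label{thm:main}
For a fibration $f\colon Y\to X$ of Kan complexes, the following are equivalent.
\begin{enumerate}
\item $\Gamma f$ satisfies WISC in $\ex{\HH}$.
\item $f$ is homotopy irrelevant.
\item Every homotopy pullback of $f$ is a pullback in $\HH$.
\item $\Gamma f$ is a choice map in $\ex{\HH}$.
\end{enumerate}
\end{theor}

\begin{proof}
(1)$\Rightarrow$(2). Represent the arrow $k\colon K\to X$ of Lemma~\ref{lem:test} by a fibration. Choose $\kappa$ such that $Y$ and the fibres of $f$ and of $k$ are $\kappa$-bounded, and take $z$ from Proposition~\ref{prop:resolution}. By Lemma~\ref{lem:descent}, every $c\colon Z\to K$ over $X$ is homotopic to $sz$ for a section $s$ of $k$. So Lemma~\ref{lem:test}(2) provides the arrow required in Lemma~\ref{lem:rigid}.

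(2)$\Rightarrow$(3). We must show that the projections $v_1,v_2$ of any pullback $Z\times_XY$ are jointly monic in $\HH$. Suppose $v_ia\simeq v_ib$ for $i=1,2$. We may assume $v_1a=v_1b$. Then $v_2a\simeq_Xv_2b$ by (2), and so $a\simeq b$.

(3)$\Rightarrow$(4). Given $T\to\Gamma X$, take a cover $\Gamma Z\to T$. By (3) the object $\Gamma Z\times_{\Gamma X}\Gamma Y$ is projective, so its map to $T\times_{\Gamma X}\Gamma Y$ lifts along any cover.

(4)$\Rightarrow$(1) holds by definition.
\end{proof}

\begin{corol}\label{cor:ho}
Let $X$ be a Kan complex.
\begin{enumerate}
\item A point $1\to\Gamma X$ satisfies WISC if and only if its component in $X$ is contractible.
\item The diagonal of $\Gamma X$ satisfies WISC if and only if all components of $X$ are contractible.
\end{enumerate}
In particular, $\ex{\HH}$ is not a predicative topos, and no representable class of small maps with collection contains the diagonal of $\Gamma S^1$.
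\end{corol}

\begin{proof}
A point is represented by a path fibration $P\to X$ with $P$ contractible. The two maps $\Omega X\times\Omega X\to\Omega X\to P$ given by the projections are homotopic, and they are fibrewise homotopic only if $\Omega X$ is contractible. Conversely, a fibration whose fibres are empty or contractible is homotopy irrelevant. This proves (1) and one direction of (2). The other holds because every point is a pullback of the diagonal. The last assertion follows from Remark~\ref{rem:wisc}.
\end{proof}

We can also treat the category $\Ho\mathsf{Top}_S$ of all topological spaces and homotopy classes of maps, which is the one studied by Gran and Vitale.

\begin{corol}
The pretopos $\ex{(\Ho\mathsf{Top}_S)}$ is not a predicative topos.
\end{corol}

\begin{proof}
Let $f\colon Y\to X$ be the path fibration of the circle, suppose that $\Gamma f$ satisfies WISC, and take $k\colon K\to X$ from Lemma~\ref{lem:test}. Choose $z\colon Z\to\Sing X$ for $\Sing f$ and $\Sing k$ as in the proof of Theorem~\ref{thm:main}. Realisation is left adjoint to $\Sing\colon\Ho\mathsf{Top}_S\to\HH$, and $|\Sing X|\to X$ is a homotopy equivalence. Hence, in $\Ho\mathsf{Top}_S$, every arrow $|Z|\to K$ over $X$ factors through a section of $k$. Lemma~\ref{lem:test}(2) gives an endomorphism $g$ of $|Z|\times_XY$. By adjointness $\Sing g$ is again determined by projections, and its domain is equivalent to $Z\times_{\Sing X}\Sing Y$. By Lemma~\ref{lem:rigid}, $\Sing f$ is homotopy irrelevant, which is false.
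\end{proof}

\section{Multiple choice in type theory}
\label{sec:tt}

We work in intensional Martin-L\"of type theory with $\Sigma$-, $\Pi$-, identity and W-types, finite types, disjoint sums and natural numbers. In this section we also assume a cumulative hierarchy of universes $\UU_0,\UU_1,\dots$ such that every type belongs to one of them. Notation is as in~\cite{HoTT}. No truncation, higher inductive type or resizing principle is used. Given a universe $\UU$, a type is \emph{small} if it is equivalent to one in $\UU$, and we tacitly replace it by the latter. Recall that univalence implies function extensionality.

The following lemma takes the place of the large simple groups of the previous section. Its first step uses a known observation on retracts of identity types, see~\cite{Escardo}. Its last step is Russell's paradox for pointed graphs, in the manner of Miquel~\cite{Miquel}.

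\begin{lem}\label{lem:paradox}
Let $\UU$ be a univalent universe. Suppose given $L:\UU$, $T\colon L\to\UU$ and $\ell\colon\UU\times\UU\to L$, together with elements of
\[
\prod_{P:\UU}T(\ell(P,P))\qquad\text{and}\qquad\prod_{P,Q:\UU}T(\ell(P,Q))\to P\to Q.
\]
Then the empty type is inhabited.
\end{lem}

\begin{proof}
\emph{Step 1: types of equivalences are retracts of values of $T$.}
For $X,Y:\UU$ put $m(X,Y)=\ell(X\simeq X,\,X\simeq Y)$. There are functions
\[
(X=Y)\longrightarrow T(m(X,Y))\longrightarrow(X\simeq Y)\longrightarrow(X=Y).
\]
The first is given by path induction and the first hypothesis, the second by the second hypothesis applied to $\id_X$, and the third by univalence. By path induction, their composite $\varphi$ satisfies $\varphi(p)=\varphi(\mathrm{refl})\cdot p$, so it is an equivalence. Thus $X\simeq Y$ is a retract of $T(m(X,Y))$.

\emph{Step 2: stable propositions form a small type.}
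Let $\Omega$ be the type of propositions $q:\UU$ such that $\neg\neg q\to q$. It is a set by univalence. Define $s\colon\Omega\to L$ and $r\colon L\to\Omega$ by $s(q)=m(1,q)$ and $r(l)=\neg\neg T(l)$. By Step 1, $T(s(q))$ is logically equivalent to $q$, so $rs(q)=q$. As $r(l)=q$ is a proposition implied by $s(q)=l$, we have
\[
\Omega\simeq\sum_{l:L}\sum_{q:\Omega}(s(q)=l)\simeq\sum_{l:L}\sum_{q:\Omega}(r(l)=q)\times(s(q)=l)\simeq\sum_{l:L}(sr(l)=l),
\]
and the last type is small.

\emph{Step 3: every small type maps almost injectively into a value of $T$.}
Let $X$ be small, so that $G=(X\to\Omega)$ is small. For $u:G$, the function $v\mapsto\lambda x.(u(x)\leftrightarrow v(x))$ is an involution of $G$, since stable propositions obey the classical laws for $\leftrightarrow$. Evaluating it at the true predicate returns $u$. So $G$ is a retract of $G\simeq G$, hence of $T(m(G,G))$. Composing the section with $x\mapsto\lambda y.\neg\neg(x=y)$, we obtain $l:L$ and $\iota\colon X\to T(l)$ such that $\iota(x)=\iota(x')$ implies $\neg\neg(x=x')$.

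\emph{Step 4: Russell's paradox.}
From now on existential quantifiers and equalities are understood to be doubly negated. Statements quantifying over small types then denote elements of $\Omega$, and classical logic applies to them.

A \emph{graph} is a small type $X$ with a relation $X\to X\to\Omega$ specifying the children of each node. Two pointed graphs are bisimilar, written $\approx$, if some $\Omega$-valued bisimulation relates their roots. By Step 2, this is an $\Omega$-valued equivalence relation. Write $x\in y$ if $x$ is bisimilar to the graph of $y$ pointed at a child of the root. This relation respects $\approx$ on both sides.

The type
\[
M=\sum_{l:L}\bigl(T(l)\to T(l)\to\Omega\bigr)\times T(l)
\]
of pointed graphs carried by values of $T$ is small. Every pointed graph is bisimilar to an element of $M$: if $T(l)$ is given the image of the relation under the map $\iota$ of Step 3, then the graph of $\iota$ is a bisimulation.

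Define a graph on $M+1$ as follows. The children of $x:M$ are those $x':M$ with $x'\in x$, and the children of the new node are those $x:M$ with $x\notin x$. This graph, pointed at $x=(l,R,t)$, is bisimilar to $x$, by the bisimulation relating $x':M$ to $t':T(l)$ when $x'\approx(l,R,t')$. Let $\rho$ be the same graph pointed at the new node. Then $x\in\rho$ if and only if $x\notin x$, for all $x:M$. Taking $x\approx\rho$ gives a contradiction.
\end{proof}

\begin{lem}\label{lem:core}
Let $\UU'\subseteq\UU$ be univalent universes, possibly equal. Let $K\colon\UU'\to\UU$ and put $U=\sum_{A:\UU'}K(A)\times A$. Suppose given functions assigning to each $A:\UU'$ and $P\colon A\to\UU$ elements $c=c(A,P):K(A)$ and $g=g(A,P)\colon A\to A$, and an element of
\begin{equation}\label{eq:core}
\prod_{a,a':A}\bigl((A,c,a)=_U(A,c,a')\bigr)\to P(g(a))\to P(g(a')).
\end{equation}
Then the empty type is inhabited.
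\end{lem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:paradox}. Put $L=K(2)\times(2\to2)$ and
\[
T(k,\gamma)=(\gamma(0)\neq\gamma(1))\times\prod_{a,a':2}\bigl((2,k,a)=_U(2,k,a')\bigr).
\]
This type is small because $2=_{\UU'}2$ is small by univalence. Let $[P,Q]\colon2\to\UU$ be the family with values $P$ and $Q$, and define $\ell(P,Q)=\bigl(c(2,[P,Q]),g(2,[P,Q])\bigr)$.

An element of $T(\ell(P,Q))$ shows that $g(2,[P,Q])$ is a bijection. Applying~\eqref{eq:core} to the preimages of $0$ and $1$ then gives a function $P\to Q$.

It remains to inhabit $T(\ell(P,P))$, and we may replace $[P,P]$ by the constant family $\lambda a.P$. The functions $A\mapsto c(A,\lambda a.P)$ and $A\mapsto g(A,\lambda a.P)$ are defined on the whole of $\UU'$. Apply the second to the loop at $2$ corresponding to the transposition. We find that $g(2,\lambda a.P)$ commutes with the transposition, so its two values differ. By univalence we also have $(2,a)=(2,a')$ in $\sum_{A:\UU'}A$ for all $a,a':2$. The function $(A,a)\mapsto(A,c(A,\lambda x.P),a)$ takes these paths to the required paths in $U$.
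\end{proof}

Recall Aczel's interpretation of CZF over a universe $\UU$~\cite{Aczel78}. Sets are the elements $\sup(A,e)$ of the W-type $\mathbf V=\mathrm W_{A:\UU}A$, where $e\colon A\to\mathbf V$ enumerates the members. Equality $\doteq$ is the type of bisimulations, defined by recursion, and formulas are interpreted as types. In set theory, WISC says that for every set $x$ there is a set $w$ of surjections onto $x$ such that, for every surjection $q\colon y\to x$, some $e\in w$ equals $qh$ for a function $h$ into $y$. It follows from the Presentation Axiom, which says that every set is covered by a projective set.

\begin{theor}\label{thm:aczel}
If $\UU$ is univalent, then Aczel's model over $\UU$ satisfies the negation of WISC, and hence the negation of the Presentation Axiom.
\end{theor}

\begin{proof}
For $A:\UU$ let $\tv A=\sup(A,\lambda a.\emptyset)$. An element of $\tv A\doteq\tv B$ yields a function $A\to B$. Assume WISC, and let $\sup(K(A),e_A)$ be the set of surjections which it provides for $\tv A$. Each $a:A$ witnesses $\emptyset\in\tv A$. So the surjectivity of $e_A(k)$ gives a set $b(A,k,a)$ in its domain, and this defines a function $b\colon U\to\mathbf V$, with $U$ as in Lemma~\ref{lem:core}.

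Given $P\colon A\to\UU$, let $y=\sup(A,\lambda a.\tv{P(a)})$. The constant function with value $\emptyset$ is a surjection $y\to\tv A$. We obtain $c:K(A)$ and a function $h$ in the model from the domain of $e_A(c)$ to $y$. Totality of $h$ gives $g\colon A\to A$ such that
\[
\bigl\langle b(A,c,a),\tv{P(g(a))}\bigr\rangle\in h\qquad\text{for all }a:A.
\]
If $(A,c,a)=_U(A,c,a')$, then $b(A,c,a)=b(A,c,a')$, and so $b(A,c,a)\doteq b(A,c,a')$. As $h$ is single-valued, $\tv{P(g(a))}\doteq\tv{P(g(a'))}$. This proves~\eqref{eq:core}, and Lemma~\ref{lem:core} applies with $\UU'=\UU$.
\end{proof}

Closed types and functions, the latter taken up to pointwise identity, form a category with weak finite limits. Its exact completion is the category of setoids~\cite{BM18,EP}.

\begin{theor}\label{thm:setoids}
The category of setoids in intensional Martin-L\"of type theory is not a predicative topos. More precisely, let $f\colon\sum_{A:\UU_0}A\to\UU_0$ be the projection. Then $\Gamma f$ does not satisfy WISC. The same holds for every extension of the theory by axioms which is consistent with univalence.
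\end{theor}

\begin{proof}
Suppose that $\Gamma f$ satisfies WISC. Up to isomorphism, the arrow $k$ of Lemma~\ref{lem:test} is the projection of a family $K\colon\UU_0\to\UU_n$ for some $n$. Then $U=\sum_{A:\UU_0}K(A)\times A$ is a weak pullback of $k$ and $f$. Apply the lemma to
\[
Z=\sum_{A:\UU_0}(A\to\UU_n)\qquad\text{and}\qquad V=\sum_{(A,P):Z}A.
\]
After a transport, the resulting arrow out of $Z$ has the form $(A,P)\mapsto(A,c(A,P))$. Put $b(A,P,a)=(A,c(A,P),a)$. After another transport, the endomorphism of $V$ given by Lemma~\ref{lem:test}(1) has the form $(A,P,a)\mapsto(A,P,g(A,P)(a))$.

Consider the type of tuples $(A,P,a,a',p)$ with $p:b(A,P,a)=b(A,P,a')$. Its two projections to $V$ are coequalised by $V\to Z$ and by $b$, hence by the endomorphism. So each such tuple gives a path $(A,P,g(a))=(A,P,g(a'))$ in $V$. Transport in the family $(A,P,a)\mapsto P(a)$ now yields~\eqref{eq:core}.

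The data of Lemma~\ref{lem:core} are thus definable in the theory, which therefore refutes univalence. But Martin-L\"of type theory is consistent with univalence~\cite{KL,CCHM}.
\end{proof}

\section{Full families for inductive definitions}
\label{sec:sc}

We now work in the internal logic of a Heyting category. A subobject $Y\hookrightarrow Z\times S$ is regarded as a family of subsets $Y_z\subseteq S$. A statement about all subsets of $S$ is meant to hold for every object $Z$ and every such family.

An \emph{inductive definition} $\Phi$ on $S$ consists of an object $R$ of rules, a family $P\hookrightarrow R\times S$ of premises and an arrow $c\colon R\to S$ of conclusions. We display a rule as $P_r\vdash c(r)$. A family $J\hookrightarrow Z\times S$ is \emph{closed} if $P_r\subseteq J_z$ implies $c(r)\in J_z$. We say that $\Phi$ \emph{has closures} if, for every $Z$ and $Y\hookrightarrow Z\times S$, there is a least closed subobject $\cl(Y)$ containing $Y$.

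The following is a categorical form of the conclusion of Aczel's Set Compactness Theorem~\cite{AR}, see also~\cite[Section 2]{BM14}.

\begin{defin}\label{def:sc}
Suppose that $\Phi$ has closures. A subobject $Q\hookrightarrow D\times S$ is a \emph{full family} for $\Phi$ if, for every $Z$ and $Y\hookrightarrow Z\times S$,
\[
z:Z,\ s:S\ \mid\ s\in\cl(Y)_z\Rightarrow(\exists\delta:D)\,\bigl(Q_\delta\subseteq Y_z\land s\in\cl(Q)_\delta\bigr).
\]
A Heyting category \emph{satisfies SC} if every inductive definition in it has closures and a full family. A \emph{set-compact pretopos} is a Heyting pretopos with a natural numbers object which satisfies SC.
\end{defin}

The covering relation of an inductively generated formal space is the closure operator of an inductive definition, and a full family is a set-presentation of it. So SC gives directly the property that formal topology requires of a predicative topos~\cite[Section 1]{vdB}.

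\begin{lem}\label{lem:stable}
Suppose that $\Phi$ has closures.
\begin{enumerate}
\item Closures commute with pullback along every $h\colon Z'\to Z$.
\item Internally, $Y_z\subseteq Y'_z$ implies $\cl(Y)_z\subseteq\cl(Y')_z$.
\item Every element of $\cl(Y)_z$ lies in $Y_z$ or is the conclusion of a rule with premises in $\cl(Y)_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Both $h^*$ and $\forall_h$ preserve closed families. If $J$ is closed and contains $h^*Y$, then $\forall_hJ$ contains $Y$, hence $\cl(Y)$, and so $J$ contains $h^*\cl(Y)$. This proves (1). For (2), pull back to the subobject of $Z$ on which the hypothesis holds. The elements described in (3) form a closed subfamily of $\cl(Y)$ containing $Y$.
\end{proof}

We may therefore write $\cl(Y_z)$ for $\cl(Y)_z$ and leave parameters implicit.

\begin{lem}\label{lem:slice}
If $\EE$ satisfies SC, then so does every slice $\EE/I$.
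\end{lem}

\begin{proof}
An inductive definition on $S\to I$ is also one on $S$ in $\EE$. Write $i$ for all structure maps to $I$. If $J\hookrightarrow Z\times_IS$ is closed in $\EE/I$, then $\{(z,s)\mid i(z)=i(s)\Rightarrow s\in J_z\}$ is closed in $\EE$. It follows that the closure of $Y$ in $\EE/I$ is $\cl(Y)\cap(Z\times_IS)$. If $Q$ is a full family in $\EE$, the subsets $Q_\delta\cap S_i$, indexed by $D\times I$, form one in $\EE/I$.
\end{proof}

\begin{prop}\label{prop:piw}
Let $\EE$ be a Heyting pretopos which satisfies SC.
\begin{enumerate}
\item $\EE$ satisfies the Fullness Axiom and is locally cartesian closed.
\item An algebra for a polynomial functor is initial if its structure map is monic and it has no proper subalgebras.
\item If $\EE$ has a natural numbers object, then it has W-types.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:slice} it is enough to consider two objects $A$ and $B$ of $\EE$. On $A\times B+A+1$ take the rules $\{(a,b)\}\vdash a$ and $A\vdash *$. A relation $Y\subseteq A\times B$ is total if and only if $*\in\cl(Y)$. Hence every total relation contains a total relation belonging to a fixed full family, which is Fullness. A functional relation has no proper total subrelation, so all functional relations belong to that family. The exponential $B^A$ is the quotient of the object of their indices by the relation $Q_\delta=Q_{\delta'}$.

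(2) The subalgebras of an algebra are the closed subobjects for an inductive definition, so there is a least one. Let $W$ be as in the statement and $X$ any algebra, and let $G$ be the least subalgebra of $W\times X$. By Lemma~\ref{lem:stable}(3) and the injectivity of the structure map, those $w$ which are related by $G$ to exactly one element form a subalgebra of $W$. So $G$ is the graph of a homomorphism. This is unique, since the equaliser of two homomorphisms is a subalgebra.

(3) Let $f\colon B\to A$, and let $B^*$ be the object of lists. Call $Y\subseteq B^*\times A$ a \emph{tree} if it is the graph of a partial function which is defined on the empty list $\varepsilon$, and is defined on $lb$ exactly when $(l,f(b))\in Y$. On $B^*\times A+B^*$ take the rules
\[
\{(l,a)\}\cup\{lb\mid b\in B_a\}\vdash l.
\]
Call a tree $Y$ \emph{well-founded} if $\varepsilon\in\cl(Y)$.

Suppose that $Y$ is a tree, $Y'\subseteq Y$ and $\varepsilon\in\cl(Y')$. Using Lemma~\ref{lem:stable}(3), induction on the length of $l$ shows that $(l,a)\in Y$ implies $l\in\cl(Y')$ and $(l,a)\in Y'$. So $Y'=Y$. Every well-founded tree therefore belongs to a fixed full family and, as in (1), there is an object $W$ of well-founded trees.

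For $a:A$ and $u\colon B_a\to W$, the subset
\[
Y=\{(\varepsilon,a)\}\cup\{(bl,a')\mid b\in B_a,\ (l,a')\in u(b)\}
\]
is a tree. For each $b\in B_a$ the subset $u(b)\cup\{l\mid bl\in\cl(Y)\}$ is closed, so it contains $\varepsilon$. Hence $Y$ is well-founded. As $Y$ determines $a$ and $u$, this makes $W$ an algebra with monic structure map. Its least subalgebra is initial by (2).
\end{proof}

In the next theorem a model of type theory interprets the type formers of Section~\ref{sec:tt}, including families defined by cases on a sum, but it need not have universes. Case (2) is due to van den Berg and Moerdijk~\cite[Section 2]{BM14}. We recall their argument in order to show that, for setoids, it can be carried out on the underlying types, where WISC is not needed.

\begin{theor}\label{thm:examples}
The following are set-compact pretoposes.
\begin{enumerate}
\item Every elementary topos with a natural numbers object.
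\item Every predicative topos.
\item The setoids of any model of intensional type theory, in particular of the syntactic one.
\item The exact completion $\ex{\HH}$.
\end{enumerate}
\end{theor}

\begin{proof}
In a topos, closures are intersections and the family of all subsets is full. Case (4) is the instance of (3) given by Kan complexes and Kan fibrations~\cite{KL,BM15,BM18}. In case (3), setoids form a Heyting pretopos with a natural numbers object, whose subobjects are the predicates respecting the equivalence relation and whose logic is given by propositions as types~\cite{MP00,BM18,EP}.

Let $\Phi$ be an inductive definition on $S$, in case (2) or (3). There is a family $(K_\gamma)_{\gamma:C}$, with rules $r(\gamma)$ and maps $q_\gamma$ from $K_\gamma$ onto $P_{r(\gamma)}$, having the following property.
\begin{quote}
($*$) If $(\forall s\in P_r)(\exists t:T)\,\theta(s,t)$, then there are $\gamma$ with $r(\gamma)=r$ and $u\colon K_\gamma\to T$ such that $\theta(q_\gamma(k),u(k))$ for all $k$.
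\end{quote}
In case (2), this is WISC for $P\to R$. In case (3), let $C$ be the underlying type of $R$ and let $K_r=\sum_{s:S}P(r,s)$. This is a family of types, which is not required to be a family of setoids, and ($*$) is the type-theoretic axiom of choice.

Let $T$ be the W-type with a leaf for each $s:S$ and a node of arity $K_\gamma$ for each $\gamma:C$. In case (3) it is formed on types, and then regarded as a setoid via its identity type. The \emph{conclusion} of a leaf $s$ is $s$, and that of a node $(\gamma,u)$ is $c(r(\gamma))$. Call $t$ a \emph{derivation} if, for each node $(\gamma,u)$ among its subtrees and each $k$, the conclusion of $u(k)$ equals $q_\gamma(k)$ in $S$. Let $D$ be the object of derivations, and let $Q_t\subseteq S$ consist of the elements equal to the label of a leaf of $t$. These notions are definable, because the subtree relation is expressed by finite sequences of immediate subtrees.

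For $Y\subseteq S$, let $\bar Y$ consist of the conclusions of the derivations $t$ with $Q_t\subseteq Y$. Leaves show that $Y\subseteq\bar Y$, and ($*$) shows that $\bar Y$ is closed. If $J\supseteq Y$ is closed, induction on $t$ shows that every derivation with $Q_t\subseteq Y$ has its conclusion in $J$, since each $q_\gamma$ is onto. Thus $\bar Y=\cl(Y)$. In particular, the conclusion of $t$ lies in $\cl(Q_t)$, so $Q$ is a full family.
\end{proof}

\section{Sheaves and realisability}
\label{sec:closure}

Throughout this section $\EE$ is a set-compact pretopos. By Proposition~\ref{prop:piw}, in each construction we need only check the first-order structure, natural numbers and SC. Dependent products and W-types then follow.

\begin{lem}\label{lem:psh}
The presheaves on an internal category $\mathbb A$ in $\EE$ form a set-compact pretopos.
\end{lem}

\begin{proof}
They form a Heyting pretopos with a natural numbers object, with the usual Kripke semantics. Write $|F|$ for the object of elements of a presheaf $F$, and $\Delta I$ for the constant presheaf on $I$. Let $\Phi=(R,P,c)$ be an inductive definition on a presheaf $S$. For a presheaf $Z$, define $\Phi_Z$ on $|Z\times S|$ in $\EE$ by the rules
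\[
\{(z,s)\}\vdash(zf,sf)\qquad\text{and}\qquad\{(zf,s)\mid f\colon b\to a,\ s\in P_{rf}\}\vdash(z,c(r)),
\]
where in the second rule $z\in Z(a)$ and $r\in R(a)$. The $\Phi_Z$-closed families indexed by $I$ are precisely the $\Phi$-closed subpresheaves of $\Delta I\times Z\times S$. So $\Phi$ has closures.

Let $G$ be the presheaf of all arrows of $\mathbb A$, that is, the sum of the representables. Let $Q\hookrightarrow D\times|G\times S|$ be a full family for $\Phi_G$. It generates a subpresheaf $Q'\hookrightarrow\Delta D\times G\times S$ with the same closure. We claim that $Q'$ is a full family for $\Phi$, indexed by $\Delta D\times G$.

Let $Y\hookrightarrow Z\times S$ and $(z,s)\in\cl(Y)(a)$. Put
\[
Y^z=\{(f,t)\mid f\colon b\to a,\ (zf,t)\in Y(b)\}\subseteq|G\times S|.
\]
The pairs $(z,f)$ for which $zf$ is defined form a subpresheaf of $\Delta|Z|\times G$ that maps to $Z$. Lemma~\ref{lem:stable}(1), applied to this map and to the inclusion, shows that $(\id_a,s)$ lies in the $\Phi_G$-closure of $Y^z$. So there is $\delta$ with $Q_\delta\subseteq Y^z$ and $(\id_a,s)\in\cl(Q_\delta)$. Since $Y^z$ is closed under restriction, it contains $Q'_\delta$. By Kripke semantics, $(\delta,\id_a)$ is the required witness at stage $a$.
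\end{proof}

Regard a mono $M\hookrightarrow I$ as a family of propositions $(p_i)_{i:I}$. Call an object $F$ a \emph{sheaf} for it if, internally, $F\to F^{p_i}$ is invertible for every $i$. The next proof uses the classical plus construction, whose predicative form goes through Fullness as in~\cite{BM12}. Here SC supplies the small family of dense propositions that it needs.

\begin{lem}\label{lem:loc}
The sheaves for a mono in $\EE$ form a reflective subcategory with left exact reflector, and this subcategory is a set-compact pretopos.
\end{lem}

\begin{proof}
Let $j$ be the closure operator of the rules $\{*\mid p_i\}\vdash*$ on the terminal object. Thus a proposition $q$ is closed if $(p_i\Rightarrow q)\Rightarrow q$ for all $i$. By Lemma~\ref{lem:stable}, $j$ is a universal closure operator. In particular it preserves conjunctions, and $p\Rightarrow q$ is closed whenever $q$ is. Call $p$ \emph{dense} if $jp$ holds. Each $p_i$ is dense, and a closed proposition implied by a dense one is true. The dense members $(q_\delta)_{\delta:D}$ of a full family satisfy
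\begin{equation}\label{eq:dense}
jp\iff(\exists\delta:D)(q_\delta\Rightarrow p).
\end{equation}

Equality in a sheaf $F$ is closed. If $p$ is dense, a map $\xi\colon p\to F$ therefore has at most one extension to an element of $F$. The existence of an extension is also closed: if it follows from $p_i$, we obtain a map $p_i\to F$, and the corresponding element of $F$ extends $\xi$. Since existence follows from $p$, it holds. So sheaves are orthogonal to dense monos. Consequently, an arrow $\eta\colon F\to G$ into a sheaf is a reflection as soon as
\begin{equation}\label{eq:local}
\eta(x)=\eta(y)\Rightarrow j(x=y)\qquad\text{and}\qquad(\forall\xi:G)\,j\bigl((\exists x:F)\,\eta(x)=\xi\bigr).
\end{equation}

We construct such an arrow. Dividing by the equivalence relation $j(x=y)$, we may assume that equality in $F$ is closed. Let $aF$ be the quotient of $\sum_{\delta:D}F^{q_\delta}$ which identifies two partial elements when they agree on their common domain. This relation is transitive because the $q_\delta$ are dense, and it is closed. Constant partial elements define a dense mono $F\to aF$.

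To see that $aF$ is a sheaf, let $\xi\colon p_i\to aF$. The proposition that $\xi$ is defined and lies in $F$ is dense, so by~\eqref{eq:dense} it follows from some $q_\delta$. The restriction of $\xi$ to $q_\delta$ represents an element of $aF$ which equals $\xi$ if $q_\delta$ holds. As equality in $aF$ is closed, this element is the unique extension of $\xi$.

Sheaves are closed under finite limits. Since $j$ preserves conjunctions, the arrow $F\times_HG\to aF\times_{aH}aG$ satisfies~\eqref{eq:local}. So the reflector $a$ is left exact, and sheaves form a pretopos with natural numbers object $a\mathbb N$. The subsheaves of a sheaf are its $j$-closed subobjects. These are stable under implication and universal quantification, so the pretopos is Heyting.

Finally, let $\Phi$ be an inductive definition on $S$ in sheaves, and let $\Phi'$ be obtained in $\EE$ by adding the rules $\{s\mid p_i\}\vdash s$. For a sheaf $Z$, the $\Phi'$-closed subobjects of $Z\times S$ are its $\Phi$-closed subsheaves. So $\Phi$ has closures, and they are those of $\Phi'$. Let $Q\hookrightarrow D'\times S$ be a full family for $\Phi'$. By~\eqref{eq:local}, the fibre of $aQ\hookrightarrow aD'\times S$ at $\eta(\delta)$ is the $j$-closure of $Q_\delta$. It has the same $\Phi'$-closure as $Q_\delta$ and is contained in the same $j$-closed subsets. Hence $aQ$ is a full family for $\Phi$.
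\end{proof}

By an \emph{internal site} we mean an internal category $\mathbb A$ with an arbitrary internal family of sieves $M_u\hookrightarrow\mathbb A(-,a_u)$. A presheaf is a sheaf if matching families for all pullbacks of these sieves have unique amalgamations.

\begin{theor}\label{thm:sheaves}
For every internal site in a set-compact pretopos, the associated sheaf functor exists and is left exact, and the sheaves form a set-compact pretopos.
\end{theor}

\begin{proof}
Presheaves form a set-compact pretopos by Lemma~\ref{lem:psh}. Apply Lemma~\ref{lem:loc} in it to the mono $\sum_uM_u\hookrightarrow\sum_u\mathbb A(-,a_u)$. At an element $i=(u,f)$, the elements of $F^{p_i}$ are the matching families for $f^*M_u$, so the two notions of sheaf agree.
\end{proof}

We turn to realisability. Let $\GG$ be a Heyting category with disjoint finite sums. Its ex/reg completion is a Heyting pretopos in which $\GG$ is a full subcategory, closed under finite limits, finite sums and subobjects, and in which every object is covered by one of $\GG$~\cite[Section 5]{BM08}.

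\begin{lem}\label{lem:exreg}
If $\GG$ satisfies SC and has a natural numbers object, then its ex/reg completion is a set-compact pretopos.
\end{lem}

\begin{proof}
Let $\Phi=(R,P,c)$ be an inductive definition on $S$ in the completion. Take covers $e\colon S_0\to S$ and $R_0\to R\times_SS_0$ with domains in $\GG$. Define $\Phi_0$ on $S_0$ by a rule $e^{-1}(P_r)\vdash s$ for each element of $R_0$ over $(r,s)$, and a rule $\{s\}\vdash s'$ whenever $e(s)=e(s')$. For $Z$ in $\GG$, the $\Phi_0$-closed subobjects of $Z\times S_0$ are the inverse images of the $\Phi$-closed subobjects of $Z\times S$. So families indexed in $\GG$ have $\Phi$-closures, and for these families the image $Q$ of a full family for $\Phi_0$ satisfies Definition~\ref{def:sc}.

For arbitrary $Z$ and $Y\hookrightarrow Z\times S$, put
\[
\bar Y_z=\{s\mid(\exists\delta)\,(Q_\delta\subseteq Y_z\land s\in\cl(Q_\delta))\}.
\]
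Along a cover $h\colon Z_0\to Z$ with $Z_0$ in $\GG$, this pulls back to $\cl(h^*Y)$. Closedness and inclusions can be checked after pulling back along $h$. Hence $\bar Y$ is the closure of $Y$, and $Q$ is full.

The natural numbers object of $\GG$ still has invertible structure map and no proper subalgebras in the completion. It is initial there by Proposition~\ref{prop:piw}(2).
\end{proof}

Let $A$ be a partial combinatory algebra in $\EE$. An assembly $X$ is an object $|X|$ with a relation $a\Vdash x$ such that every $x$ has a realiser in $A$, and arrows are the maps tracked by some element of $A$. Assemblies form a Heyting category with disjoint finite sums and a natural numbers object. Subobjects of $X$ are represented by arbitrary relations $a\Vdash Y(x)$ between $A$ and $|X|$, and the logic is given by the realisability clauses. The \emph{realisability category} over $A$ is the ex/reg completion of the category of assemblies. See~\cite{vO,BM11}.

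\begin{theor}\label{thm:real}
The realisability category over a partial combinatory algebra in a set-compact pretopos is a set-compact pretopos.
\end{theor}

\begin{proof}
By Lemma~\ref{lem:exreg} it suffices to prove SC for assemblies. Let $\Phi=(R,P,c)$ be an inductive definition on an assembly $S$. We may assume that a realiser of $P(r,s)$ includes one of $s$. Define $\Phi'$ on $A\times|S|$ in $\EE$ by the rules
\[
\{(ea,s)\mid a\Vdash P(r,s)\}\vdash(\langle1,b,e\rangle,c(r)),
\]
one for each $r$, $b\Vdash r$ and $e$ such that $ea$ is defined whenever $a\Vdash P(r,s)$ for some $s$. For a predicate $Y$ on $Z\times S$, put $Y^0_z=\{(\langle0,a\rangle,s)\mid a\Vdash Y(z,s)\}$, and let $t\Vdash\bar Y(z,s)$ mean that $(t,s)$ lies in the $\Phi'$-closure of $Y^0_z$. Pairing realises that $\bar Y$ contains $Y$ and is $\Phi$-closed.

Let $J$ be another predicate with these two properties. Then there are $n$ and $m$ such that, for $\zeta\Vdash z$, we have $n\zeta a\Vdash J(z,s)$ whenever $a\Vdash Y(z,s)$, and $m\zeta be\Vdash J(z,c(r))$ whenever $b\Vdash r$ and $e$ realises $P_r\subseteq J_z$. The recursion theorem provides $F$ with
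\[
F\zeta\langle0,a\rangle=n\zeta a\qquad\text{and}\qquad F\zeta\langle1,b,e\rangle=m\zeta b\,(\lambda a.F\zeta(ea))
\]
whenever the right-hand sides are defined. The pairs $(t,s)$ such that $F\zeta t\Vdash J(z,s)$ for all $\zeta\Vdash z$ form a $\Phi'$-closed subset containing $Y^0_z$. So $F$ realises $\bar Y\leq J$, and $\bar Y$ is the closure of $Y$.

Take a full family for $\Phi'$, and let $D$ index those of its members whose elements all have the form $(\langle0,a\rangle,s)$. Make $D$ an assembly in which every element of $A$ realises every index. These members are then the subsets $Q^0_\delta$ of a predicate $Q$ on $D\times S$. If $t\Vdash\bar Y(z,s)$, there is $\delta$ such that $Q^0_\delta\subseteq Y^0_z$ and $t\Vdash\bar Q(\delta,s)$. The identity realises $Q_\delta\subseteq Y_z$, and a realiser of $\delta$ can be fixed in advance. So the implication in Definition~\ref{def:sc} is realised uniformly, and $Q$ is a full family.
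\end{proof}

We conclude by comparing the two classes of pretoposes.

\begin{corol}\label{cor:wrap}
Set-compact pretoposes have the following properties.
\begin{enumerate}
\item They are $\Pi W$-pretoposes satisfying the Fullness Axiom, in which inductively generated formal spaces are set-presented.
\item They include all elementary toposes with a natural numbers object and all predicative toposes.
\item They include $\ex{\HH}$ and the category of setoids in intensional Martin-L\"of type theory, neither of which is a predicative topos.
\item They are closed under slices, internal sheaves and internal realisability.
\end{enumerate}
\end{corol}

\begin{thebibliography}{99}

\bibitem{Aczel78} P.~Aczel. The type theoretic interpretation of constructive set theory. In \emph{Logic Colloquium '77}, North-Holland, 1978.

\bibitem{Aczel82} P.~Aczel. The type theoretic interpretation of constructive set theory: choice principles. In \emph{The L.E.J. Brouwer Centenary Symposium}, North-Holland, 1982.

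\bibitem{AR} P.~Aczel and M.~Rathjen. \emph{Notes on constructive set theory}. Report 40, Institut Mittag-Leffler, 2001.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16, 1980.

\bibitem{vdB} B.~van den Berg. Predicative toposes. arXiv:1207.0959, 2012.

\bibitem{BM08} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory I: exact completion. \emph{Ann. Pure Appl. Logic} 156, 2008.

\bibitem{BM11} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory II: realizability. \emph{Theoret. Comput. Sci.} 412, 2011.

\bibitem{BM12} B.~van den Berg and I.~Moerdijk. Aspects of predicative algebraic set theory III: sheaves. \emph{Proc. Lond. Math. Soc.} 105, 2012.

\bibitem{BM14} B.~van den Berg and I.~Moerdijk. The axiom of multiple choice and models for constructive set theory. \emph{J. Math. Log.} 14, 2014.

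\bibitem{BM15} B.~van den Berg and I.~Moerdijk. W-types in homotopy type theory. \emph{Math. Structures Comput. Sci.} 25, 2015.

\bibitem{BM18} B.~van den Berg and I.~Moerdijk. Exact completion of path categories and algebraic set theory. Part I. \emph{J. Pure Appl. Algebra} 222, 2018.

\bibitem{CV} A.~Carboni and E.~M. Vitale. Regular and exact completions. \emph{J. Pure Appl. Algebra} 125, 1998.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory: a constructive interpretation of the univalence axiom. In \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem{Emm} J.~Emmenegger. The Fullness Axiom and exact completion of homotopy categories. arXiv:1808.09905.

\bibitem{EP} J.~Emmenegger and E.~Palmgren. Exact completion and constructive theories of sets. \emph{J. Symb. Log.} 85, 2020.

\bibitem{Escardo} M.~H. Escard\'o. Introduction to univalent foundations of mathematics with Agda. arXiv:1911.00580.

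\bibitem{GV} M.~Gran and E.~M. Vitale. On the exact completion of the homotopy category. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 39, 1998.

\bibitem{Hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{KT} D.~M. Kan and W.~P. Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem{KL} K.~Kapulkin and P.~L. Lumsdaine. The simplicial model of univalent foundations (after Voevodsky). \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem{Maunder} C.~R.~F. Maunder. A short proof of a theorem of Kan and Thurston. \emph{Bull. Lond. Math. Soc.} 13, 1981.

\bibitem{Miquel} A.~Miquel. \emph{Le calcul des constructions implicite: syntaxe et s\'emantique}. PhD thesis, Universit\'e Paris 7, 2001.

\bibitem{MP00} I.~Moerdijk and E.~Palmgren. Wellfounded trees in categories. \emph{Ann. Pure Appl. Logic} 104, 2000.

\bibitem{MP02} I.~Moerdijk and E.~Palmgren. Type theories, toposes and constructive set theory: predicative aspects of AST. \emph{Ann. Pure Appl. Logic} 114, 2002.

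\bibitem{vO} J.~van Oosten. \emph{Realizability: an Introduction to its Categorical Side}. Elsevier, 2008.

\bibitem{Palmgren} E.~Palmgren. Proof-relevance of families of setoids and identity in type theory. \emph{Arch. Math. Logic} 51, 2012.

\bibitem{Puppe} V.~Puppe. A remark on ``homotopy fibrations''. \emph{Manuscripta Math.} 12, 1974.

\bibitem{RS} E.~Rijke and B.~Spitters. Sets in homotopy type theory. \emph{Math. Structures Comput. Sci.} 25, 2015.

\bibitem{Roberts} D.~M. Roberts. The weak choice principle WISC may fail in the category of sets. \emph{Studia Logica} 103, 2015.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
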